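\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumerate}
\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{conj}[equation]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\BMO}{\operatorname{BMO}}
\newcommand{\VMO}{\operatorname{VMO}}
\newcommand{\CZO}{\operatorname{CZO}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\ave}[1]{\langle #1\rangle}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\scrS}{\mathscr{S}}
\newcommand{\scrB}{\mathscr{B}}
\newcommand{\scrF}{\mathscr{F}}
\newcommand{\scrG}{\mathscr{G}}
\newcommand{\scrQ}{\mathscr{Q}}
\newcommand{\calN}{\mathcal{N}}
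\newcommand{\calK}{\mathcal{K}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\frT}{\mathfrak{T}}
\newcommand{\fra}{\mathfrak{a}}
\newcommand{\eps}{\varepsilon}

\title[Two-weight commutators and sharp bumps]{The two-weight Coifman--Rochberg--Weiss theorem and its sharp bump conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $m\geq1$ and $1<p<\infty$. We characterize the pairs of weights, with no Muckenhoupt assumption, for which the $m$th order commutators of Calder\'on--Zygmund operators with $\BMO$ functions are uniformly bounded from $L^p_\mu$ to $L^p_\lambda$. For these pairs, $\VMO$ symbols give compact commutators. We then determine exactly which bump conditions guarantee this. A finite system of conditions
\[
\sup_Q\|\lambda\|_{L^p\alpha(\log L)^p,Q}\,\|\mu^{-1}\|_{L^{p'}\beta(\log L)^{p'},Q}<\infty,\qquad(\alpha,\beta)\in\scrB,
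\]
with non-decreasing doubling functions $\alpha,\beta$, is sufficient if and only if
\[
\frac{(s+t)^m}{\max_{\scrB}\alpha(s)\beta(t)}\in\ell^p_t(\ell^\infty_s)\cap\ell^{p'}_s(\ell^\infty_t).
\]
Otherwise there is a counterexample for each non-degenerate operator. In particular, the separated bump conjecture for commutators of Lerner, Ombrosi and Rivera-R\'ios is false for every $p\neq2$, while for $p=2$ it holds all the way down to the $B_2$ borderline.
\end{abstract}

\maketitle

\section{Introduction and background}

\subsection{Commutators between Muckenhoupt weights}
For a linear operator $T$ and a function $b$, put $T_b^0=T$ and $T_b^m=bT_b^{m-1}-T_b^{m-1}b$. In 1976, Coifman, Rochberg and Weiss \cite{CRW} proved that these commutators are bounded on $L^p(\R^d)$ when $T$ is a singular integral and $b\in\BMO$. Uchiyama \cite{Uch} showed that compactness singles out $\VMO$, the closure of $C_c^\infty$ in $\BMO$. We work with the following operators.

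\begin{defn}
A Calder\'on--Zygmund operator (CZO) is a bounded operator on $L^2(\R^d)$ such that $Tf(x)=\int K(x,y)f(y)\ud y$ off the support of $f$, where $|K(x,y)|\leq C_K|x-y|^{-d}$ and
\[
|K(x',y)-K(x,y)|+|K(y,x')-K(y,x)|\leq\omega\Big(\frac{|x-x'|}{|x-y|}\Big)|x-y|^{-d}
\]
for $|x-x'|\leq\frac12|x-y|$. Here $\omega$ is a modulus of continuity, and we require that
\[
\|T\|_{\CZO}=\|T\|_{L^2\to L^2}+C_K+\int_0^1\omega(t)\frac{\ud t}{t}<\infty.
\]
Following \cite{Hy21,LOR21}, we call $T$ \emph{non-degenerate} if, for some $c_0>0$ and all $y$ and $r>0$, there is $x$ with $|x-y|\geq r$ and $|K(x,y)|\geq c_0r^{-d}$, and the same holds for the transposed kernel. The Hilbert transform and each Riesz transform are examples.
\end{defn}

We treat weights as multipliers, so that $\|f\|_{L^p_\mu}=\|f\mu\|_{L^p}$. The two-weight theory for Muckenhoupt weights goes back to Bloom \cite{Bloom}. Hyt\"onen, Oikari and Sinko gave it the following form; for $q<p$, see \cite{HLS}.

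\begin{thm}[\cite{HOS}]\label{thm:HOS}
Let $1<p\leq q<\infty$, $\mu^p\in A_p$ and $\lambda^q\in A_q$. Put $\theta=1/p-1/q$ and $\nu=(\mu/\lambda)^{1/(1+\theta)}$. If $T$ is a non-degenerate CZO, then
\[
\|[b,T]\|_{L^p_\mu\to L^q_\lambda}\sim\sup_Q\frac{1}{\nu(Q)^{1+\theta}}\int_Q|b-\ave{b}_Q|,
\]
and compactness is characterized by the corresponding vanishing condition.
\end{thm}

\subsection{Setup for general pairs of weights}
In Theorem \ref{thm:HOS}, each weight is well behaved on its own and the class of symbols adapts to the pair. Our subject is the complementary problem, in which the symbols are fixed and the weights are free:
\begin{quote}
\emph{For which pairs of weights is $T_b^m:L^p_\mu\to L^p_\lambda$ bounded for all CZOs $T$ and all $b\in\BMO$?}
\end{quote}
From now on, $m\geq1$ is an integer, $1<p<\infty$, and a \emph{pair of weights} means measurable $\mu,\lambda:\R^d\to(0,\infty)$ such that
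\[
\sigma=\mu^{-p'}\quad\text{and}\quad w=\lambda^p
\]
are locally integrable. The known sufficient conditions strengthen, or ``bump'', the two-weight $A_p$ condition on the Orlicz scale.

\begin{defn}
A \emph{gauge} is a non-decreasing $\alpha:[1,\infty)\to(0,\infty)$ with $\alpha(2t)\leq C\alpha(t)$. For $r\geq1$, we write $\|h\|_{r,\alpha,Q}=\inf\{\tau>0:\ave{\Phi(|h|/\tau)}_Q\leq1\}$, where
\[
\Phi(t)=\int_0^tu^{r-1}\alpha(\log(e+u))^r\ud u\sim t^r\alpha(\log(e+t))^r.
\]
A \emph{system} is a finite non-empty set $\scrB$ of pairs of gauges, and
\[
[\mu,\lambda]_{\scrB}=\max_{(\alpha,\beta)\in\scrB}\sup_Q\|\lambda\|_{p,\alpha,Q}\|\mu^{-1}\|_{p',\beta,Q}.
\]
We write $s$ for the variable of the first gauge and $t$ for that of the second.
\end{defn}

In this notation, the $B_{p'}$ and $B_p$ conditions of P\'erez \cite{Perez} on the complementary Young functions read
\begin{equation}\label{eq:Bp}
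\sum_{s=1}^\infty\alpha(s)^{-p'}<\infty,\qquad\sum_{t=1}^\infty\beta(t)^{-p}<\infty.
\end{equation}
Under \eqref{eq:Bp}, the joint condition $\{(\alpha,\beta)\}$ suffices for $T$ itself, by Lerner \cite{Le13} and, for $p=2$, Nazarov, Reznikov, Treil and Volberg \cite{NRTV}. The separated condition $\{(\alpha,1),(1,\beta)\}$ was shown to suffice for logarithmic bumps in \cite{CRV}. Further progress was made in \cite{Lacey,TV,Le20}, and Zhou \cite{Zhou} has recently treated separated Orlicz bumps for $p=2$.

For commutators, bump conditions were developed by Cruz-Uribe and P\'erez \cite{CP}, Cruz-Uribe and Moen \cite{CM}, and Cruz-Uribe, Moen and Tran \cite{CMT}. The work closest to ours is that of Lerner, Ombrosi and Rivera-R\'ios.

\begin{thm}[{\cite[Theorem 1.2]{LOR21}}]\label{thm:LOR}
Let $\delta>0$ and
\[
\scrB=\big\{(1,t^{m+\frac1p+\delta}),\ (s^{\frac1{p'}+\delta},t^{m+\delta}),\ (s^{m+\delta},t^{\frac1p+\delta}),\ (s^{m+\frac1{p'}+\delta},1)\big\}.
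\]
Then $\|T_b^m\|_{L^p_\mu\to L^p_\lambda}\lesssim[\mu,\lambda]_{\scrB}\|b\|_{\BMO}^m$ for every CZO $T$.
\end{thm}

They proposed that the two mixed conditions are redundant, and verified this for $p=2$.

\begin{conj}[{\cite[Conjecture 1.4]{LOR21}}]\label{conj}
For every $\delta>0$, the conclusion of Theorem \ref{thm:LOR} holds with $\scrB=\{(1,t^{m+1/p+\delta}),(s^{m+1/p'+\delta},1)\}$.
\end{conj}

We answer the question above by a necessary and sufficient condition on the weights, and we decide for every system $\scrB$ whether it is sufficient.

\section{Main definitions and results}

\begin{defn}
A family $\scrS$ of cubes from a dyadic lattice is $\gamma$-\emph{sparse} if there are disjoint sets $E_Q\subset Q$ with $|E_Q|\geq\gamma|Q|$. The \emph{depth function} of $Q\in\scrS$ is
\[
n_Q=\sum_{R\in\scrS,\,R\subseteq Q}1_R,\qquad\text{and we put}\quad\phi_Q=n_Q^m.
\]
For finite $\scrS$, let $\frT_{\scrS}$ be the least constant such that, for all $F\in\scrS$,
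\begin{align}
\Big\|\sum_{Q\subseteq F}\ave{\phi_Q\sigma}_Q1_Q\Big\|_{L^p(w)}&\leq\frT_{\scrS}\,\sigma(F)^{1/p},\label{eq:T1}\\
\Big\|\sum_{Q\subseteq F}\ave{\phi_Q^{p'}\sigma}_Q1_Q\Big\|_{L^p(w)}&\leq\frT_{\scrS}\Big(\int\phi_F^{p'}\sigma\Big)^{1/p},\label{eq:T2}\\
\Big\|\sum_{Q\subseteq F}\ave{w}_Q\phi_Q\Big\|_{L^{p'}(\sigma)}&\leq\frT_{\scrS}\,w(F)^{1/p'},\label{eq:T3}
\end{align}
the sums being over $Q\in\scrS$. Let $\frT_{\scrS}'$ be the same constant with $(\sigma,p)$ and $(w,p')$ interchanged. We put $\frT_m=\sup_{\scrS}(\frT_{\scrS}+\frT_{\scrS}')$, over all finite $\gamma$-sparse families, where $\gamma=\gamma(d,m)$ is fixed in Lemma \ref{lem:sparse}.
\end{defn}

\begin{defn}
Let
\[
\calN_m=\sup\big\{\|T_b^m\|_{L^p_\mu\to L^p_\lambda}:\|T\|_{\CZO}\leq1,\ \|b\|_{\BMO}\leq1\big\},
\]
where $b$ may be complex. Let $\calM_m(f,g)=\sup_Q\|f\|_{L(\log L)^m,Q}\ave{|g|}_Q1_Q$, and let $\calK_m$ be the least constant in
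\[
\|\calM_m(f,g)\|_{L^1}+\|\calM_m(g,f)\|_{L^1}\leq\calK_m\|f\|_{L^p_\mu}\|g\|_{L^{p'}_{1/\lambda}}.
\]
\end{defn}

Our first result characterizes the pairs of weights.

\begin{thm}\label{thm:A}
For every pair of weights,
\begin{equation}\label{eq:A}
\calN_m\sim\calK_m\sim\frT_m,
\end{equation}
with constants depending only on $d,m,p$. If these quantities are finite, then $T_b^m:L^p_\mu\to L^p_\lambda$ is compact for every CZO $T$ and every $b\in\VMO$.
\end{thm}

Our main result classifies the bump conditions.

\begin{thm}\label{thm:B}
Let $\scrB$ be a system, and put
\[
\Theta(s,t)=\max_{(\alpha,\beta)\in\scrB}\alpha(s)\beta(t),\qquad\Xi(s,t)=\frac{(s+t)^m}{\Theta(s,t)},\qquad s,t=1,2,\dots
\]
Let $T$ be any non-degenerate CZO. The following are equivalent.
\begin{enumerate}[\upshape(i)]
\item $\calN_m\lesssim[\mu,\lambda]_{\scrB}$ for all pairs of weights.
\item If $[\mu,\lambda]_{\scrB}<\infty$, then $T_b^m:L^p_\mu\to L^p_\lambda$ is bounded for every $b\in\BMO$.
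\item We have
\begin{equation}\label{eq:crit}
\sum_{t=1}^\infty\sup_s\Xi(s,t)^p<\infty\qquad\text{and}\qquad\sum_{s=1}^\infty\sup_t\Xi(s,t)^{p'}<\infty.
\end{equation}
\end{enumerate}
\end{thm}

We call $\scrB$ \emph{admissible} when these conditions hold.

\subsection{Interpretation for separated bumps}
The first consequence is the optimal form of Theorem \ref{thm:LOR}. It removes all the losses $\delta$ and reaches the borderline \eqref{eq:Bp}.

\begin{cor}\label{cor:four}
The system $\{(1,t^m\beta),(\alpha,t^m),(s^m,\beta),(s^m\alpha,1)\}$ is admissible if and only if the gauges $\alpha,\beta$ satisfy \eqref{eq:Bp}.
\end{cor}

\begin{proof}
Here $\Xi(s,t)\sim(\alpha(s)+\beta(t))^{-1}$.
\end{proof}

\begin{cor}\label{cor:two}
\begin{enumerate}[\upshape(a)]
\item For $a,a'>0$, the system $\{(s^a,1),(1,t^{a'})\}$ is admissible if and only if
\begin{equation}\label{eq:region}
\frac{m}{\min(a,a')}+\max\Big(\frac1{p'a},\frac1{pa'}\Big)<1.
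\end{equation}
\item Conjecture \ref{conj} fails for every $p\neq2$, every $m\geq1$ and every non-degenerate CZO.
\item For $p=2$, the system $\{(s^m\alpha,1),(1,t^m\beta)\}$ is admissible if and only if the gauges $\alpha,\beta$ satisfy \eqref{eq:Bp}.
\end{enumerate}
\end{cor}

\begin{proof}
(a) If $\min(a,a')<m$, then $\Xi$ is unbounded and \eqref{eq:region} fails. Otherwise, $\sup_s\Xi(s,t)\sim(t+t^{a'/a})^mt^{-a'}$. This is in $\ell^p$ exactly when $m/\min(a,a')+1/(pa')<1$. The second series is symmetric.

(b) By symmetry, let $p>2$. For $a=m+1/p'$ and $a'=m+1/p$, the left side of \eqref{eq:region} is at least
\[
\frac{m}{m+1/p}+\frac{1/p'}{m+1/p'}>\frac{m}{m+1/p}+\frac{1/p}{m+1/p}=1.
\]
This persists when a small $\delta$ is added to $a$ and $a'$.

(c) Treating $s\leq t$ and $s>t$ separately gives $1/\beta(t)\lesssim\sup_s\Xi(s,t)\lesssim1/\alpha(t)+1/\beta(t)$, and symmetrically in the other variable.
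\end{proof}

\begin{rem}
The sufficiency in (a) also follows from Theorem \ref{thm:LOR} and H\"older's inequality, so the new part of (a) is its necessity. The borderline statements in Corollaries \ref{cor:four} and \ref{cor:two}(c) are beyond that theorem. The proof of Theorem \ref{thm:B} also works for $m=0$, but no novelty is claimed for that case. We do not treat Young functions for which $\Phi(t)/t^r$ oscillates, and Theorem \ref{thm:A} concerns the whole class of commutators rather than a single one.
\end{rem}

The starting point is the sparse domination of commutators \cite{LOR17,IR}. The kernel of the resulting model operator is not constant on cubes, so the testing theorem of Lacey, Sawyer and Uriarte-Tuero \cite{LSU} does not apply. We construct a majorant of $f$ that reduces the model to two kinds of test functions, after which the parallel stopping cubes of \cite{Hy14} can be used. To verify the testing conditions, we sort cubes by the size of an $A_p$-type quantity, as in \cite{Lacey,LOR21}. Summing the pieces by the triangle inequality would lose the borderline, so we prove that they are almost disjoint in norm.

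\subsection{Notation}
\begin{itemize}
\item Cubes have sides parallel to the axes, $\ave{f}_Q=|Q|^{-1}\int_Qf$, and $M$ is the uncentred maximal operator over cubes. Weights are identified with measures, and $L^p(w)$ is the Lebesgue space of the measure $w$.
\item Norms of $T_b^m$ are computed from the pairing $\ave{T_b^mf,g}=\int gT_b^mf$ on bounded, compactly supported functions.
\item Implicit constants may depend on $d,m,p$, sparseness constants and gauges, but not on the weights, unless we say so.
\item For $r>1$ and $x_i\geq0$, we often use
\begin{equation}\label{eq:elem}
\Big(\sum_ix_i\Big)^r\leq r\sum_ix_i(x_1+\dots+x_i)^{r-1}.
\end{equation}
\end{itemize}

\section{On the depth function}

Let $\scrS$ be sparse. For $Q\in\scrS$, let $\ch^k(Q)$ be its $k$th generation of descendants in $\scrS$, with $\ch^0(Q)=\{Q\}$. These cubes are disjoint and their union is $\{n_Q>k\}$. On $R\in\ch^k(Q)$ we have $n_Q=n_R+k$, and hence
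\begin{equation}\label{eq:slow}
\phi_R\leq\phi_Q\leq(k+1)^m\phi_R\quad\text{on }R.
\end{equation}

\begin{lem}\label{lem:depth}
There is $c>0$, depending on the sparseness constant, such that
\begin{equation}\label{eq:decay}
\sum_{R\in\ch^k(Q)}|R|\lesssim e^{-ck}|Q|.
\end{equation}
Moreover, $\ave{\alpha(n_Q)^r|h|^r}_Q^{1/r}\lesssim\|h\|_{r,\alpha,Q}$ for every gauge $\alpha$ and $r\geq1$.
\end{lem}

\begin{proof}
The left side of \eqref{eq:decay} decreases in $k$, and its sum over $k$ is at most $|Q|/\gamma$. It is thus at most $|Q|/2$ for $k\geq2/\gamma$, and iteration gives \eqref{eq:decay}.

Next, let $\|h\|_{r,\alpha,Q}=1$. Where $|h|^r\geq e^{cn_Q/2}$, we have $\alpha(n_Q)\lesssim\alpha(\log(e+|h|))$. Elsewhere the integrand is at most $\alpha(n_Q)^re^{cn_Q/2}$. This has bounded average by \eqref{eq:decay}, since gauges grow at most polynomially.
\end{proof}

Our model is the form
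\[
\Lambda_{\scrS}(f,g)=\sum_{Q\in\scrS}\ave{\phi_Q|f|}_Q\ave{|g|}_Q|Q|.
\]
By Lemma \ref{lem:depth} and sparseness,
\begin{equation}\label{eq:LamM}
\Lambda_{\scrS}(f,g)\lesssim\|\calM_m(f,g)\|_{L^1}.
\end{equation}

\begin{lem}\label{lem:sparse}
There is $\gamma=\gamma(d,m)>0$ such that
\[
|\ave{T_b^mf,g}|\lesssim\|T\|_{\CZO}\|b\|_{\BMO}^m\sup_{\scrS}\big(\Lambda_{\scrS}(f,g)+\Lambda_{\scrS}(g,f)\big),
\]
where the supremum is over finite $\gamma$-sparse families.
\end{lem}

\begin{proof}
We may take $b$ real, since $T^m_{b_1+ib_2}$ is a fixed linear combination of $T^m_{b_1+\tau b_2}$, $\tau=0,\dots,m$. We use two results, both recalled in \cite[Section 3]{LOR21}. By \cite{LOR17,IR}, there are $3^d$ sparse families $\scrS_i$ such that
\[
|T_b^mf|\lesssim\|T\|_{\CZO}\sum_i\sum_{Q\in\scrS_i}\sum_{k=0}^m|b-\ave{b}_Q|^{m-k}\ave{|b-\ave{b}_Q|^k|f|}_Q1_Q.
\]
By \cite[Lemma 5.1]{LOR17}, each $\scrS_i$ can be enlarged to a sparse family for which $|b-\ave{b}_Q|\lesssim\|b\|_{\BMO}n_Q$ a.e.\ on each of its cubes. Now use $n_Q(x)^{m-k}n_Q(y)^k\leq\phi_Q(x)+\phi_Q(y)$, and pass to finite subfamilies by monotone convergence.
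\end{proof}

\section{Boundedness}

In this section we prove \eqref{eq:A}.

\subsection{Lower bound}
We show that Lemma \ref{lem:sparse} loses nothing when $T$ and $b$ vary.

\begin{prop}\label{prop:lower}
We have $\calK_m\lesssim\calN_m$. Also, the norms of $M:L^p_\mu\to L^p_\lambda$ and $M:L^{p'}_{1/\lambda}\to L^{p'}_{1/\mu}$ are $\lesssim\calN_m$.
\end{prop}

\begin{proof}
Replacing $\lambda$ by $\min(\lambda,N)$ and $\mu$ by $\max(\mu,1/N)$ does not increase $\calN_m$, and it makes $\calK_m$ finite by the unweighted maximal inequalities. We may therefore assume that $\calK_m<\infty$, and let $N\to\infty$ at the end. Let $f,g\geq0$ be bounded and compactly supported, with $\|f\|_{L^p_\mu}=\|g\|_{L^{p'}_{1/\lambda}}=1$.

We recall the standard estimates
\begin{equation}\label{eq:stop}
\begin{split}
\int gMf&\lesssim\sup_{\scrS}\sum_{Q\in\scrS}\ave{f}_Q\int_Qg,\\
\|\calM_m(f,g)\|_{L^1}&\lesssim\sup_{\scrS}\sum_{Q\in\scrS}\|f\|_{L(\log L)^m,Q}\int_Qg,
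\end{split}
\end{equation}
with suprema over finite $\frac12$-sparse families. To see them, reduce to one lattice by the three lattice theorem \cite{LN}. Then select the maximal cubes on which $\ave{f}_Q$, respectively $\|f\|_{L(\log L)^m,Q}\ave{g}_Q$, exceeds $C^k$, $k\in\mathbb{Z}$. For large $C$, these form a sparse family by the weak type inequality for each factor.

Fix such a finite family $\scrS$. Choose smooth $\varphi_Q$ with $1_Q\leq\varphi_Q\leq1_{3Q}$ and $|\nabla\varphi_Q|\lesssim|Q|^{-1/d}$, and let $T$ be the integral operator with kernel
\[
K(x,y)=\sum_{Q\in\scrS}\frac{\varphi_Q(x)\varphi_Q(y)}{|Q|}.
\]
Summing over scales gives $|K|\lesssim|x-y|^{-d}$ and $|\nabla K|\lesssim|x-y|^{-d-1}$. Sparseness gives $|\ave{Tf_1,f_2}|\lesssim\int Mf_1Mf_2$. Hence $\|T\|_{\CZO}\lesssim1$.

First take $b(x)=e^{i\xi\cdot x}$. By the Riemann--Lebesgue lemma,
\[
\ave{T_b^mf,b^{-m}g}=\iint(1-e^{i\xi\cdot(y-x)})^mK(x,y)f(y)g(x)\ud y\ud x\to\ave{Tf,g}
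\]
as $|\xi|\to\infty$. Thus $\ave{Tf,g}\lesssim\calN_m$, and \eqref{eq:stop} gives
\begin{equation}\label{eq:M}
\int gMf\lesssim\calN_m.
\end{equation}

Next take $b=\log Mf$, so that $\|b\|_{\BMO}\lesssim1$ by \cite{CR}. Put $t_Q=\ave{f}_{3Q}$, and discard the cubes with $t_Q=0$ from $\scrS$. The function $u_Q=\log(Mf/t_Q)$ is non-negative on $3Q$, and $b(y)-b(x)=u_Q(y)-u_Q(x)$. Since $f\leq Mf$, and $\|f\|_{\Phi,Q}\leq t+t\ave{\Phi(f/t)}_Q$ for Young functions $\Phi$ and $t>0$, we have
\[
\|f\|_{L(\log L)^m,Q}\lesssim t_Q+\ave{u_Q^mf}_Q.
\]
For $u,u'\geq0$ there holds $u^m\leq2^m(u-u')^m+2^{m+1}(u')^m$. Apply this with $u=u_Q(y)$ and $u'=u_Q(x)$, and integrate against $|Q|^{-1}\varphi_Q(x)\varphi_Q(y)f(y)g(x)$. We obtain
\[
\sum_{Q\in\scrS}\|f\|_{L(\log L)^m,Q}\int_Qg\lesssim|\ave{T_b^mf,g}|+\int Eg,\qquad E=\sum_{Q\in\scrS}t_Q(1+u_Q)^m1_{3Q}.
\]

By the three lattice theorem, the cubes $3Q$ split into $3^d$ sparse families $\scrS_i$. Fix $\eps>0$ and $x\in3Q$, and let $n=n_{3Q}(x)$ be the depth in the family containing $3Q$. If $1+u_Q(x)\leq\eps n$, the corresponding term of $E(x)$ is at most $\eps^mt_Qn^m$. Otherwise it is
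\[
Mf(x)e^{-u_Q(x)}(1+u_Q(x))^m\lesssim Mf(x)e^{-\eps n/2}.
\]
Within one family, different cubes containing $x$ give different $n$. By \eqref{eq:LamM} and \eqref{eq:M}, therefore,
\[
\int Eg\leq\eps^m\sum_i\Lambda_{\scrS_i}(g,f)+C_\eps\int gMf\leq C\eps^m\calK_m+C_\eps\calN_m.
\]
With \eqref{eq:stop}, this gives $\|\calM_m(f,g)\|_{L^1}\leq C\eps^m\calK_m+C_\eps\calN_m$. Transposes of CZOs are CZOs, so this estimate and \eqref{eq:M} also hold with $f$ and $g$ interchanged. A small $\eps$ completes the proof.
\end{proof}

\subsection{Upper bound}
Let $\|\Lambda_{\scrS}\|$ be the norm of $\Lambda_{\scrS}$ on $L^p_\mu\times L^{p'}_{1/\lambda}$. Equivalently, it is the least constant in
\[
\sum_{Q\in\scrS}\ave{\phi_Qf\sigma}_Q\int_Qg\ud w\leq\|\Lambda_{\scrS}\|\,\|f\|_{L^p(\sigma)}\|g\|_{L^{p'}(w)},\qquad f,g\geq0.
\]

\begin{prop}\label{prop:test}
For every finite sparse family, $\|\Lambda_{\scrS}\|\sim\frT_{\scrS}$.
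\end{prop}

\begin{proof}
Testing with $f=1_F$, with $f=\phi_F^{p'-1}$ and with $g=1_F$ shows that $\frT_{\scrS}\leq\|\Lambda_{\scrS}\|$. For the converse, fix $f,g\geq0$.

\emph{Step 1: a majorant.} We choose numbers $c_Q\geq0$, from the largest cubes downwards. Put $\Pi_Q=\sum_{Q'\supseteq Q}c_{Q'}\phi_{Q'}$, and let $c_Q$ be the least non-negative number for which
\begin{equation}\label{eq:major}
\int\phi_Qf\ud\sigma\leq\int\phi_Q\Pi_Q^{p'-1}\ud\sigma.
\end{equation}
Equality holds whenever $c_Q>0$. For the bounded function $\Pi=\sum_Qc_Q\phi_Q$, inequality \eqref{eq:elem} gives
\[
\int\Pi^{p'}\ud\sigma\leq p'\sum_Qc_Q\int\phi_Q\Pi_Q^{p'-1}\ud\sigma=p'\int\Pi f\ud\sigma.
\]
By H\"older's inequality, $\int\Pi^{p'}\ud\sigma\lesssim\|f\|_{L^p(\sigma)}^p$.

\emph{Step 2: two stopping families.} Write $k(Q',Q)=k$ if $Q\in\ch^k(Q')$, and put
\[
A_Q=\sum_{Q'\supseteq Q}c_{Q'}k(Q',Q)^m,\qquad B_Q=\sum_{Q'\supseteq Q}c_{Q'}.
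\]
On $Q$ we have $\Pi_Q\leq2^m(A_Q+B_Q\phi_Q)$. Hence \eqref{eq:major} gives
\begin{equation}\label{eq:AB}
\ave{\phi_Qf\sigma}_Q\lesssim A_Q^{p'-1}\ave{\phi_Q\sigma}_Q+B_Q^{p'-1}\ave{\phi_Q^{p'}\sigma}_Q.
\end{equation}
Let $\scrF_A$ consist of the maximal cubes with $A_Q>0$ and, recursively, of the maximal cubes $Q\subset F$ with $A_Q>2A_F$, where $F\in\scrF_A$. Define $\scrF_B$ in the same way.

Since $A_F\leq\Pi$ on $F$, and $A_F$ doubles along $\scrF_A$, we have $\sum_{F\in\scrF_A}A_F1_F\leq2\Pi$. If $F\in\scrF_B$ has the parent $\widehat F$ in $\scrF_B$, then $B_F\leq2(B_F-B_{\widehat F})$. By \eqref{eq:slow},
\[
B_F\phi_F\leq2\sum_{F\subseteq Q'\subsetneq\widehat F}c_{Q'}\phi_{Q'}.
\]
The same holds for maximal $F$, without the upper restriction on $Q'$. At a given point these ranges of summation are disjoint, so $\sum_{F\in\scrF_B}B_F\phi_F\leq2\Pi$.

Put $f_F=(A_F1_F)^{p'-1}$ for $F\in\scrF_A$, and $f_F=(B_F\phi_F)^{p'-1}$ for $F\in\scrF_B$. For either family $\scrF$, Step 1 now gives
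\begin{equation}\label{eq:quasi}
\sum_{F\in\scrF}\|f_F\|_{L^p(\sigma)}^p\lesssim\|f\|_{L^p(\sigma)}^p.
\end{equation}

\emph{Step 3: parallel stopping.} Fix one of the two terms in \eqref{eq:AB} and its family $\scrF$, ignoring the cubes for which that term vanishes. Let $\pi_{\scrF}Q$ be the smallest cube of $\scrF$ containing $Q$. Let $\tau_Q$ be the chosen term with $A_Q$ or $B_Q$ replaced by its value at $\pi_{\scrF}Q$, which costs a constant. By \eqref{eq:T1} or \eqref{eq:T2}, and by \eqref{eq:slow},
\begin{equation}\label{eq:tau}
\Big\|\sum_{\pi_{\scrF}Q=F}\tau_Q1_Q\Big\|_{L^p(w)}\leq\frT_{\scrS}\|f_F\|_{L^p(\sigma)},\qquad\tau_Q\leq\ave{\phi_Qf_{\pi_{\scrF}Q}\sigma}_Q.
\end{equation}
Let $\scrG\subset\scrS$ be the usual principal cubes for the averages $g_Q=w(Q)^{-1}\int_Qg\ud w$. Thus $g_Q\leq2g_{\pi_{\scrG}Q}$ and $\sum_{G\in\scrG}g_G^{p'}w(G)\lesssim\|g\|_{L^{p'}(w)}^{p'}$. It remains to bound $\sum_Q\tau_Qg_{\pi_{\scrG}Q}w(Q)$.

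Write $F=\pi_{\scrF}Q$ and $G=\pi_{\scrG}Q$. If $G\subseteq F$, then $\pi_{\scrF}G=F$. By \eqref{eq:tau}, these cubes $Q$ contribute at most
\[
\frT_{\scrS}\sum_F\|f_F\|_{L^p(\sigma)}\Big\|\sup_{\pi_{\scrF}G=F}g_G1_G\Big\|_{L^{p'}(w)}.
\]
If $F\subsetneq G$, then $\pi_{\scrG}F=G$. By \eqref{eq:tau} and \eqref{eq:T3}, these cubes contribute at most
\[
\sum_Gg_G\int\Big(\sum_{Q\subseteq G}\ave{w}_Q\phi_Q\Big)\sup_{\pi_{\scrG}F=G}f_F\ud\sigma\leq\frT_{\scrS}\sum_Gg_Gw(G)^{1/p'}\Big\|\sup_{\pi_{\scrG}F=G}f_F\Big\|_{L^p(\sigma)}.
\]
Bound the suprema by $\ell^{p'}$ and $\ell^p$ sums, respectively. H\"older's inequality and \eqref{eq:quasi} then bound both contributions by a multiple of $\frT_{\scrS}\|f\|_{L^p(\sigma)}\|g\|_{L^{p'}(w)}$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:A}]
We apply Proposition \ref{prop:test} to the pair of weights and to the dual pair. Then Lemma \ref{lem:sparse} gives $\calN_m\lesssim\frT_m$, and \eqref{eq:LamM} gives $\frT_m\lesssim\calK_m$. Proposition \ref{prop:lower} closes the circle.
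\end{proof}

\section{Bump conditions}

In this section we prove Theorem \ref{thm:B}. The implication from (i) to (ii) is trivial.

\subsection{Sufficiency}
We show that (iii) implies (i). Call a positive sequence $(\eps_j)_{j\geq0}$ \emph{$r$-regular} if
\[
\sum_j2^j\eps_j^r<\infty,\qquad2^{-3/(2r)}\leq\eps_{j+1}/\eps_j\leq2^{-1/(2r)}.
\]
Its \emph{gauge} is the function equal to $1/\eps_j$ on $[2^j,2^{j+1})$. Any positive sequence with $\sum2^jx_j^r<\infty$ has an $r$-regular majorant, namely
\[
\eps_j=2^{-j/r}\sum_i2^{-|i-j|/(2r)}2^{i/r}x_i.
\]

Let $x(t)=\sup_s\Xi(s,t)$. Then $x(t')\leq2^mx(t)$ for $t\leq t'\leq2t$, so \eqref{eq:crit} gives $\sum2^jx(2^j)^p<\infty$. Take a $p$-regular majorant $(\eps_j)$ of $(x(2^j))$, with gauge $\beta_*$. The second series gives in the same way a $p'$-regular sequence $(\eps_j')$, with gauge $\alpha_*$. By construction,
\begin{equation}\label{eq:pointwise}
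(s+t)^m\big(\alpha_*(s)+\beta_*(t)\big)\lesssim\sum_{(\alpha,\beta)\in\scrB}\alpha(s)\beta(t).
\end{equation}

Fix a finite $\gamma$-sparse family $\scrS$, and write
\[
\fra_Q(\alpha,\beta)=\ave{\alpha(n_Q)^pw}_Q^{1/p}\ave{\beta(n_Q)^{p'}\sigma}_Q^{1/p'}.
\]
This is a mixed $L^p_xL^{p'}_y$ norm of $\alpha(n_Q(x))\beta(n_Q(y))$. By Lemma \ref{lem:depth}, it is $\lesssim[\mu,\lambda]_{\scrB}$ for $(\alpha,\beta)\in\scrB$. We use \eqref{eq:pointwise} and the triangle inequality for the mixed norm. After dividing $\lambda$ by a constant multiple of $[\mu,\lambda]_{\scrB}$, we obtain
\begin{equation}\label{eq:hyp}
\fra_Q(1,t^m\beta_*)\leq1,\qquad\fra_Q(\alpha_*,t^m)\leq1\qquad(Q\in\scrS),
\end{equation}
together with the symmetric bounds for $\fra_Q(s^m\alpha_*,1)$ and $\fra_Q(s^m,\beta_*)$. By Theorem \ref{thm:A} and symmetry, it suffices to prove the following.

\begin{prop}\label{prop:main}
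If \eqref{eq:hyp} holds, then $\frT_{\scrS}\lesssim1$.
\end{prop}

We assume \eqref{eq:hyp} for the rest of this subsection. Put $a_Q=\fra_Q(1,t^m)$ and $a_Q^0=\fra_Q(1,1)$. Since $\beta_*(t)\gtrsim t^{1/p}$, we have $\fra_Q(1,t^{m+1/p})\lesssim1$. Hence, by \eqref{eq:hyp} and H\"older's inequality,
\begin{equation}\label{eq:interp}
0<a_Q^0\leq a_Q\leq\min(\eps_0,\eps_0'),\qquad a_Q\lesssim(a_Q^0)^{1/(mp+1)}.
\end{equation}

We treat the three testing conditions together. In each case we choose an exponent $r$, measures $\rho$ and $\kappa_Q$, an $r$-regular sequence $(e_j)$, a \emph{level} $j(Q)\geq0$ and functions $\psi_Q$:
\[
\begin{array}{c|c|c|c|c|c|c}
\text{case}&r&\rho&\kappa_Q&e_j&j(Q)\text{ is the largest }j\text{ with}&\psi_Q\\ \hline
\eqref{eq:T1}&p&w&\sigma&\eps_j&a_Q^0\leq2^{-mj}\eps_j&2^{mj(Q)}1_Q\\
\eqref{eq:T2}&p&w&\phi_Q^{p'}\sigma&\eps_j&a_Q\leq\eps_j&1_Q\\
\eqref{eq:T3}&p'&\sigma&w&\eps_j'&a_Q\leq\eps_j'&\phi_Q
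\end{array}
\]
Put
\[
\kappa(Q)=\kappa_Q(Q),\qquad v_Q=\frac{\kappa(Q)}{|Q|}\psi_Q.
\]
If $R\subseteq Q$, then $\kappa_R\leq\kappa_Q$ on $R$. In particular, $\sum\kappa(R)\leq\kappa(Q)$ for disjoint cubes $R\subseteq Q$.

\begin{lem}\label{lem:basic}
There is $\delta\in(0,1)$ such that, in each case and with $j=j(Q)$,
\begin{align}
\|v_Q\|_{L^r(\rho)}^r&\leq e_j^r\kappa(Q),\label{eq:P1}\\
\kappa_Q(\{n_Q\geq2^{j+i}\})&\lesssim2^{-\delta i}\kappa(Q)\qquad(i\geq0),\label{eq:P2}\\
a_Q^0&\geq2^{-C(j+1)}.\label{eq:P3}
\end{align}
In the first case, moreover, $\ave{\phi_Q\sigma}_Q1_Q\lesssim v_Q$.
\end{lem}

\begin{proof}
The left side of \eqref{eq:P1} equals $(2^{mj}a_Q^0)^p\kappa(Q)$ in the first case and $a_Q^r\kappa(Q)$ in the other two. Estimate \eqref{eq:P3} follows from the maximality of $j$, regularity and \eqref{eq:interp}.

By \eqref{eq:hyp} and Chebyshev's inequality, the ratio $\kappa_Q(\{n_Q\geq2^{j+i}\})/\kappa(Q)$ is at most
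\[
\Big(\frac{2^{-m(j+i)}\eps_{j+i}}{a_Q^0}\Big)^{p'},\qquad\Big(\frac{\eps_{j+i}}{a_Q}\Big)^{p'},\qquad\Big(\frac{\eps_{j+i}'}{a_Q}\Big)^{p}
\]
in the three cases. Maximality of $j$ and regularity give \eqref{eq:P2}. In the first case they give the decay $2^{-ip'(m+1/(2p))}$, which is summable against $2^{im}$. Thus $\int\phi_Q\ud\sigma\lesssim2^{mj}\sigma(Q)$.
\end{proof}

Proposition \ref{prop:main} therefore reduces to
\begin{equation}\label{eq:goal}
\Big\|\sum_{Q\subseteq F}v_Q\Big\|_{L^r(\rho)}^r\lesssim\kappa(F),\qquad F\in\scrS.
\end{equation}
Below, $\|\cdot\|$ is the norm of $L^r(\rho)$. The next lemma handles a single level. For the ordinary sparse operator, an estimate of this kind is due to Hyt\"onen \cite{Hy14}.

\begin{lem}\label{lem:level}
If all cubes of $\scrQ\subset\scrS$ have level $j$, then
\[
\Big\|\sum_{Q\in\scrQ}v_Q\Big\|^r\lesssim e_j^r\sum_{Q\in\scrQ}\kappa(Q).
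\]
\end{lem}

\begin{proof}
We use \eqref{eq:elem}, and then $(\sum_kx_k)^{r-1}\lesssim\sum_k(k+1)^{2(r-1)}x_k^{r-1}$ for the sum over ancestors. This bounds the left side by a multiple of
\[
\sum_{Q\in\scrQ}\sum_{k\geq0}(k+1)^{2(r-1)}\sum_{R\in\scrQ\cap\ch^k(Q)}\int v_Rv_Q^{r-1}\ud\rho.
\]
Fix $Q$ and $k$. Call $R$ \emph{light} if $\kappa(R)/|R|\leq e^{ck/2}\kappa(Q)/|Q|$, and \emph{heavy} otherwise.

By \eqref{eq:decay}, the light cubes satisfy $\sum\kappa(R)\lesssim e^{-ck/2}\kappa(Q)$. They are disjoint, so by H\"older's inequality and \eqref{eq:P1} they contribute $\lesssim e^{-ck/(2r)}e_j^r\kappa(Q)$ to the innermost sum.

On a heavy cube, \eqref{eq:slow} gives $v_Q\leq(k+1)^me^{-ck/2}v_R$. By \eqref{eq:P1}, these cubes contribute at most $((k+1)^me^{-ck/2})^{r-1}e_j^r\kappa(Q)$. The resulting series in $k$ converges.
\end{proof}

The following lemma controls the interaction of one level with larger cubes. The point is that the loss is only linear in $j$, although a chain of level $j$ may have about $2^j$ cubes.

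\begin{lem}\label{lem:cross}
Let $P\in\scrS$, and let $W$ be a sum of some of the $v_{Q'}$ with $Q'\supsetneq P$. Then
\[
\sum_{Q\subseteq P,\ j(Q)=j}\int v_QW^{r-1}\ud\rho\lesssim(j+1)e_j\,\kappa(P)^{1/r}\|W1_P\|^{r-1}.
\]
\end{lem}

\begin{proof}
Let $\scrQ$ be the family in the sum. By H\"older's inequality and \eqref{eq:P1}, each term is at most $e_j\kappa(Q)^{1/r}\|W1_Q\|^{r-1}$. It thus suffices to prove
\begin{equation}\label{eq:crude}
\sum_{Q\in\scrQ}\nu(Q)^{1/p}w(Q)^{1/p'}\lesssim(j+1)\nu(P)^{1/p}w(P)^{1/p'},\qquad\nu=H^{p'}\sigma,
\end{equation}
where $H$ is $1$, $\phi_P$ and $W$ in the three cases. Indeed, in the first two cases $W$ is constant on $P$, while $\kappa(Q)\leq\nu(Q)$ and $\kappa(P)=\nu(P)$. In the third case, $\kappa=w$ and $\|W1_Q\|^{r-1}=\nu(Q)^{1/p}$. We may assume that $H\not\equiv0$ on $P$.

Let $P'$ be a maximal cube of $\scrQ$. These cubes are disjoint, so by H\"older's inequality it is enough to prove \eqref{eq:crude} with $P'$ in place of $P$. On $P'$, the function $H$ is a positive combination of a constant and of functions $(n_{P'}+k)^m$ with $k\geq0$. Hence $h\leq H\leq h\phi_{P'}$ on $P'$ for some number $h>0$. For $Q\in\ch^k(P')$, estimates \eqref{eq:slow}, \eqref{eq:interp} and \eqref{eq:P3} give
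\begin{align*}
\nu(Q)^{1/p'}w(Q)^{1/p}&\leq h(k+1)^ma_Q|Q|\lesssim h(k+1)^m|Q|,\\
\nu(P')^{1/p'}w(P')^{1/p}&\geq ha^0_{P'}|P'|\geq h2^{-C(j+1)}|P'|.
\end{align*}
Put $x_Q=\nu(Q)/\nu(P')$, $y_Q=w(Q)/w(P')$ and $\theta=\min(p/p',p'/p)$. Then
\[
x_Q^{1/p}y_Q^{1/p'}=x_Q^{1/p-\theta/p'}\,y_Q^{1/p'-\theta/p}\,\big(x_Q^{1/p'}y_Q^{1/p}\big)^\theta,
\]
and the three exponents on the right are non-negative with sum $1$. By H\"older's inequality and \eqref{eq:decay},
\[
\sum_{Q\in\ch^k(P')}x_Q^{1/p}y_Q^{1/p'}\lesssim\min\Big\{1,\big(2^{C(j+1)}(k+1)^me^{-ck}\big)^\theta\Big\}.
\]
The sum over $k\geq0$ is $\lesssim j+1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
We prove \eqref{eq:goal}. For $Q\subseteq F$, put
\[
j^*(Q)=\min\{j(Q'):Q\subseteq Q'\subseteq F\}.
\]
Fix $l\geq0$, and let
\begin{gather*}
\scrQ_j=\{Q\subseteq F:j^*(Q)=j,\ j(Q)=j+l\},\\
V_j=\sum_{Q\in\scrQ_j}v_Q,\qquad V=\sum_jV_j,\qquad W_j=\sum_{i>j}V_i.
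\end{gather*}
It suffices to show that $\|V\|\lesssim2^{-\eta l}\kappa(F)^{1/r}$ for some $\eta>0$, since we can then sum over $l$.

Let $\mathscr{P}_j$ be the maximal cubes with $j^*(P)=j$. They are disjoint, they have $j(P)=j$, and each cube of $\scrQ_j$ lies in one of them. If $i>j$ and a cube of $\scrQ_i$ meets $P\in\mathscr{P}_j$, then it strictly contains $P$, because $j^*\leq j$ on the subcubes of $P$. By \eqref{eq:elem},
\begin{equation}\label{eq:split}
\|V\|^r\lesssim\sum_j\|V_j\|^r+\sum_j\int V_jW_j^{r-1}\ud\rho.
\end{equation}

Consider the first sum. By \eqref{eq:P2}, there is a constant $C_1$ such that, for $Q\in\scrQ_j$, at least half of $\kappa(Q)$ is carried by $Q\cap\{n_Q\leq C_12^{j+l}\}$. Let $P\in\mathscr{P}_j$. A point $x\in P$ belongs to at most $\min(n_P(x),C_12^{j+l})$ of these sets with $Q\subseteq P$. Using $\kappa_Q\leq\kappa_P$, and then \eqref{eq:P2} for $P$, we get
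\[
\sum_{Q\in\scrQ_j,\,Q\subseteq P}\kappa(Q)\leq2\int_P\min(n_P,C_12^{j+l})\ud\kappa_P\lesssim2^{j+(1-\delta)l}\kappa(P).
\]
Lemma \ref{lem:level} and regularity now give
\[
\sum_j\|V_j\|^r\lesssim2^{-\delta l}\sum_j2^{j+l}e_{j+l}^r\,\kappa(F)\lesssim2^{-\delta l}\kappa(F).
\]

For the second sum in \eqref{eq:split}, apply Lemma \ref{lem:cross} on each $P\in\mathscr{P}_j$, and then H\"older's inequality over $P$. Since $W_j\leq V$ and $e_j\lesssim2^{-j/r}$,
\begin{align*}
\sum_j\int V_jW_j^{r-1}\ud\rho&\lesssim\sum_j(j+l+1)e_{j+l}\,\kappa(F)^{1/r}\|V\|^{r-1}\\
&\lesssim2^{-l/(2r)}\kappa(F)^{1/r}\|V\|^{r-1}.
\end{align*}
We have shown that
\[
\|V\|^r\lesssim2^{-\delta l}\kappa(F)+2^{-l/(2r)}\kappa(F)^{1/r}\|V\|^{r-1}.
\]
As $\scrS$ is finite, $\|V\|<\infty$, and the required bound follows.
\end{proof}

\subsection{Necessity}
We show that (ii) implies (iii). Transposition exchanges the two series in \eqref{eq:crit} and preserves non-degeneracy, so it suffices to prove the following.

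\begin{prop}\label{prop:nec}
Let $T$ be a non-degenerate CZO, and suppose that $\sum_t\sup_s\Xi(s,t)^p=\infty$. Then there are weights $\mu,\lambda$, locally bounded above and below, a real $b\in\BMO$ and a ball $B_0$ such that
\[
[\mu,\lambda]_{\scrB}<\infty,\qquad T_b^m1_{B_0}\notin L^p_\lambda.
\]
\end{prop}

\begin{proof}
Constants may depend on $T$ here. Choose integers $s_n\geq1$ with $\sum_n\Xi(s_n,n)^p=\infty$.

\emph{Geometry.} Non-degeneracy and the size estimate give $C_0\geq1$ such that, with $A=8C_0$, there are points $x_n$ satisfying
\[
A^n\leq|x_n|\leq C_0A^n,\qquad|K(x_n,0)|\geq c_0A^{-nd}\qquad(n\geq1).
\]
For a small $\delta\in(0,\frac14]$, put
\[
B_0=B(0,\delta),\qquad D_n=B(x_n,\delta A^n),\qquad B_n=B(x_n,\delta e^{-s_n}A^n).
\]
The balls $B_0,D_1,D_2,\dots$ are disjoint. By the smoothness of $K$, we can choose $\delta$ so that $|K(x,y)-K(x_n,0)|\leq\frac12|K(x_n,0)|$ for $x\in D_n$ and $y\in B_0$. Then $|T1_{B_0}|\gtrsim A^{-nd}$ on $D_n$.

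\emph{The symbol.} Let
\[
b(x)=\log^+\frac{|x|}{\delta}+\sum_{n\geq1}\log^+\frac{\delta A^n}{|x-x_n|}.
\]
Each term has uniformly bounded $\BMO$ norm. The $n$th term of the series is supported in $D_n$ and has integral $\lesssim|D_n|$. Given a cube $Q$, only boundedly many $D_n$ of radius larger than $\operatorname{diam}Q$ meet $Q$, and the other $D_n$ meeting $Q$ lie in a fixed dilate of $Q$. Hence $b\in\BMO$. Also, $b=0$ on $B_0$ and $b\geq n+s_n$ on $B_n$.

\emph{The weights.} To begin with, we allow zeros and take
\[
\mu^{-1}=1_{B_0},\qquad\lambda=\sum_{n\geq1}\frac{A^{nd}}{\Theta(s_n,n)}\frac{1_{B_n}}{|B_n|^{1/p}}.
\]
Since $b1_{B_0}=0$, we have $T_b^m1_{B_0}=b^mT1_{B_0}$, and so
\begin{equation}\label{eq:blow}
\|T_b^m1_{B_0}\|_{L^p_\lambda}^p\gtrsim\sum_n\Xi(s_n,n)^p=\infty.
\end{equation}

We check the bump conditions. The definition of the norm gives
\[
\|1_E\|_{r,\alpha,Q}\lesssim u^{1/r}\alpha(\log(e+1/u))\qquad\text{if }|E\cap Q|\leq u|Q|.
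\]
Only cubes $Q$ that meet $B_0$ and some $B_i$, $i\geq1$, matter. For such a cube, let $n$ be the largest integer with $A^n\leq4\operatorname{diam}Q$. Then $|Q|\sim A^{nd}$, and $Q$ meets no $B_i$ with $i>n$. For $(\alpha,\beta)\in\scrB$, we get
\[
\|\mu^{-1}\|_{p',\beta,Q}\lesssim A^{-nd/p'}\beta(n),\qquad\|\lambda\|_{p,\alpha,Q}\lesssim A^{-nd/p}\sum_{i=1}^n\frac{A^{id}\alpha(s_i+n-i)}{\Theta(s_i,i)}.
\]
By doubling, $\alpha(s_i+n-i)\beta(n)\lesssim(1+n-i)^C\Theta(s_i,i)$. The product of the two norms is therefore
\[
\lesssim\sum_{i=1}^nA^{(i-n)d}(1+n-i)^C\lesssim1.
\]

\emph{Removing the zeros.} Let $D$ be a unit cube. The bump conditions remain finite if $\mu^{-1}$ is replaced by $1_D$. For small cubes, this follows from the local boundedness of $\lambda$. A large cube $Q$ that meets $D$ lies in a cube $Q'\supset B_0$ with $|Q'|\lesssim_D|Q|$, and then $\|1_D\|_{p',\beta,Q}\lesssim_D\|1_{B_0}\|_{p',\beta,Q'}$ and $\|\lambda\|_{p,\alpha,Q}\lesssim_D\|\lambda\|_{p,\alpha,Q'}$.

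By the triangle inequality, we may thus add $\sum_D\eta_D1_D$ to $\mu^{-1}$, where the cubes $D$ tile $\R^d$ and the numbers $\eta_D>0$ are small enough. We then enlarge $\lambda$ in the same way, with $B_1$ in the role of $B_0$. The new weights are locally bounded above and below, and \eqref{eq:blow} still holds.
\end{proof}

Since $1_{B_0}\in L^p_\mu$, this completes the proof of Theorem \ref{thm:B}.

\section{Compactness}

It remains to prove the last assertion of Theorem \ref{thm:A}. Compactness under particular bump conditions was obtained by Mair and Moen \cite{MM} and by Mair, Moen and Wen \cite{MMW}. We use the same approximation by smooth symbols, but Proposition \ref{prop:lower} lets us assume nothing beyond boundedness.

\begin{prop}
If $\calN_m<\infty$, $T$ is a CZO and $b\in\VMO$, then $T_b^m:L^p_\mu\to L^p_\lambda$ is compact.
\end{prop}

\begin{proof}
Constants may depend on all the data here. The map $b\mapsto T_b^m$ is a bounded homogeneous polynomial from $\BMO$ to the bounded operators $L^p_\mu\to L^p_\lambda$. It is continuous by polarization, so we may assume that $b\in C_c^\infty$, with support in a ball $B$.

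Then $T_b^m$ is the absolutely convergent integral operator with kernel
\[
L(x,y)=(b(x)-b(y))^mK(x,y).
\]
Indeed, the difference of the two operators is local and bounded on $L^2$, and hence is a multiplication. It vanishes because the pairings of both operators with $(1_Q,1_Q)$ are $O(|Q|^{1+1/d})$.

By Proposition \ref{prop:lower}, $M$ is bounded from $L^p_\mu$ to $L^p_\lambda$ and from $L^{p'}_{1/\lambda}$ to $L^{p'}_{1/\mu}$. In particular, $h(x)=(1+|x|)^{-d}$ belongs to $L^p_\lambda\cap L^{p'}_{1/\mu}$.

The part of the operator with $|x-y|\leq\eps$ is pointwise $\lesssim\eps^mMf$, so its norm tends to zero with $\eps$. The rest of the kernel satisfies
\[
|L(x,y)|1_{\{|x-y|>\eps\}}\lesssim_\eps1_B(x)h(y)+h(x)1_B(y).
\]
After multiplication by $\lambda(x)/\mu(y)$, it therefore belongs to $L^p_x(L^{p'}_y)$. Tensor products are dense in this space, whose norm dominates the operator norm. Thus $T_b^m$ is a norm limit of finite rank operators.
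\end{proof}

\begin{thebibliography}{99}
\bibitem{Bloom} S. Bloom, A commutator theorem and weighted BMO, \emph{Trans. Amer. Math. Soc.} 292 (1985), 103--122.
\bibitem{CR} R. Coifman and R. Rochberg, Another characterization of BMO, \emph{Proc. Amer. Math. Soc.} 79 (1980), 249--254.
\bibitem{CRW} R. Coifman, R. Rochberg and G. Weiss, Factorization theorems for Hardy spaces in several variables, \emph{Ann. of Math.} 103 (1976), 611--635.
\bibitem{CM} D. Cruz-Uribe and K. Moen, Sharp norm inequalities for commutators of classical operators, \emph{Publ. Mat.} 56 (2012), 147--190.
\bibitem{CMT} D. Cruz-Uribe, K. Moen and Q. M. Tran, New oscillation classes and two weight bump conditions for commutators, arXiv:2103.06821.
\bibitem{CP} D. Cruz-Uribe and C. P\'erez, Two-weight, weak-type norm inequalities for fractional integrals, Calder\'on--Zygmund operators and commutators, \emph{Indiana Univ. Math. J.} 49 (2000), 697--721.
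\bibitem{CRV} D. Cruz-Uribe, A. Reznikov and A. Volberg, Logarithmic bump conditions and the two-weight boundedness of Calder\'on--Zygmund operators, \emph{Adv. Math.} 255 (2014), 706--729.
\bibitem{HLS} T. H\"anninen, E. Lorist and J. Sinko, Weighted $L^p\to L^q$-boundedness of commutators and paraproducts in the Bloom setting, arXiv preprint, 2023.
\bibitem{Hy14} T. Hyt\"onen, The $A_2$ theorem: remarks and complements, \emph{Contemp. Math.} 612 (2014), 91--106.
\bibitem{Hy21} T. Hyt\"onen, The $L^p$-to-$L^q$ boundedness of commutators with applications to the Jacobian operator, \emph{J. Math. Pures Appl.} 156 (2021), 351--391.
\bibitem{HOS} T. Hyt\"onen, T. Oikari and J. Sinko, Fractional Bloom boundedness and compactness of commutators, arXiv preprint, 2022.
\bibitem{IR} G. Iba\~nez-Firnkorn and I. Rivera-R\'ios, Sparse and weighted estimates for generalized H\"ormander operators and commutators, \emph{Monatsh. Math.} 191 (2020), 125--173.
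\bibitem{Lacey} M. Lacey, On the separated bumps conjecture for Calder\'on--Zygmund operators, \emph{Hokkaido Math. J.} 45 (2016), 223--242.
\bibitem{LSU} M. Lacey, E. Sawyer and I. Uriarte-Tuero, Two weight inequalities for discrete positive operators, arXiv:0911.3437.
\bibitem{Le13} A. Lerner, On an estimate of Calder\'on--Zygmund operators by dyadic positive operators, \emph{J. Anal. Math.} 121 (2013), 141--161.
\bibitem{Le20} A. Lerner, On separated bump conditions for Calder\'on--Zygmund operators, arXiv:2008.05866.
\bibitem{LN} A. Lerner and F. Nazarov, Intuitive dyadic calculus: the basics, \emph{Expo. Math.} 37 (2019), 225--265.
\bibitem{LOR17} A. Lerner, S. Ombrosi and I. Rivera-R\'ios, On pointwise and weighted estimates for commutators of Calder\'on--Zygmund operators, \emph{Adv. Math.} 319 (2017), 153--181.
\bibitem{LOR21} A. Lerner, S. Ombrosi and I. Rivera-R\'ios, On two weight estimates for iterated commutators, \emph{J. Funct. Anal.} 281 (2021); arXiv:2006.11896.
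\bibitem{MM} A. Mair and K. Moen, Two weight bump conditions for compactness of commutators, arXiv:2208.10311.
\bibitem{MMW} A. Mair, K. Moen and Y. Wen, Bump conditions for general iterated commutators with applications to compactness, arXiv:2210.13362.
\bibitem{NRTV} F. Nazarov, A. Reznikov, S. Treil and A. Volberg, A Bellman function proof of the $L^2$ bump conjecture, \emph{J. Anal. Math.} 121 (2013), 255--277.
\bibitem{Perez} C. P\'erez, On sufficient conditions for the boundedness of the Hardy--Littlewood maximal operator between weighted $L^p$-spaces with different weights, \emph{Proc. London Math. Soc.} 71 (1995), 135--157.
\bibitem{TV} S. Treil and A. Volberg, Entropy conditions in two weight inequalities for singular integral operators, arXiv:1408.0385.
\bibitem{Uch} A. Uchiyama, On the compactness of operators of Hankel type, \emph{T\^ohoku Math. J.} 30 (1978), 163--171.
\bibitem{Zhou} Y. Zhou, The separated Orlicz bump theorem in $L^2$, arXiv:2610.35949.
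\end{thebibliography}

\end{document}
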